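\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dd}{\,\mathrm{d}}

\allowdisplaybreaks

\begin{document}

\title[Kesten's theorem for algebraic cut-and-project sets]{Kesten's theorem for algebraic cut-and-project sets in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cut-and-project sets with algebraic slope, and with a polytopal window whose facet directions are algebraic, are bounded distance to a lattice. In every dimension and codimension, this happens exactly when the facets of the window cancel in those directions which produce walls of codimension one in physical space. The condition is necessary for every slope, and sufficient for almost every member of any algebraic family. It also decides measurable equidecomposability of such polytopes under a finitely generated dense group of algebraic translations.
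\end{abstract}

\maketitle

\section{Introduction}
This paper concerns two questions.
\begin{enumerate}
\item[(i)] Given a cut-and-project setup and a polytopal window, can one tell from the geometry of the window whether the resulting point set is bounded distance to a lattice?
\item[(ii)] Given a finitely generated dense group of translations of $\R^s$, which pairs of polytopes can be cut into finitely many measurable pieces that are matched by elements of the group?
\end{enumerate}
Two point sets are {\em bounded distance} (BD) to each other if some bijection between them has uniformly bounded displacement. For point sets on the line, (i) asks for the bounded remainder sets of a toral rotation. The model answer is the theorem of Hecke, Ostrowski and Kesten \cite{Heck,Ostr,Kest}: an interval has bounded remainder for the rotation by $\alpha$ precisely when its endpoints differ by an element of $\alpha\Z+\Z$. Oren \cite{Oren} treated unions of intervals. For rotations of higher dimensional tori, Grepstad and Lev \cite{GL} characterized the Riemann measurable bounded remainder sets by equidecomposability, and proved that all Hadwiger invariants of a bounded remainder polytope vanish.

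Much less is known for point sets of dimension $d\ge2$. Duneau and Oguey \cite{DO} and Haynes and Koivusalo \cite{HK} constructed, for every slope, special parallelotope windows giving sets BD to a lattice (see also \cite{HKK}). Haynes, Kelly and Weiss \cite{HKW} proved that for almost every slope all aligned boxes have this property, although a typical parallelotope fails for a residual set of slopes. Interval windows were studied further in \cite{Hayn,KS}. Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL} showed that windows of BD equivalent sets are measurably equidecomposable, and that for polytopal windows the pieces can be taken polytopal when $d=1$ but not in general. So the classical invariants do not govern the problem when $d\ge2$. The survey of Smilansky and Solomon \cite[\S7]{SS} notes that no dichotomy in terms of the parameters of the construction is known.

We prove such a dichotomy for algebraic slopes and facet directions. This class contains the standard octagonal, decagonal, dodecagonal and icosahedral setups.

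Let $k=d+s$ with $d,s\ge1$, and let $V\subseteq\R^k$ be a $d$-dimensional subspace which is {\em totally irrational}, meaning that $V+\Z^k$ is dense. We write $z_E$ for the orthogonal projection of $z$ to a subspace $E$. Put $U=V^\perp$, and let $\Gamma=(\Z^k)_U$, a dense subgroup of $U$. For a window $W\subseteq U$ and $x\in\R^k$, the {\em cut-and-project set} is
\[
Y_{W,x}=\{(\gamma+x)_V:\gamma\in\Z^k,\ (\gamma+x)_U\in W\},
\]
counted with multiplicity. Projecting along another complement of $V$ moves the points by a bounded amount, so the choice of $U$ is immaterial.

Fix a finite set $\cH$ of linear hyperplanes in $U$, and a unit normal $n_H\in U$ for each $H\in\cH$. An {\em $\cH$-polytope} is a non-empty finite union of $s$-dimensional convex polytopes whose facets are parallel to members of $\cH$. After subdividing, we may suppose that the convex pieces have disjoint interiors. A {\em step function} is a bounded function $f$ on $U$ which equals a finite sum $\sum a_i1_{W_i}$, with $a_i\in\R$ and each $W_i$ a convex $\cH$-polytope, except possibly on the facets of the $W_i$. We call these the facets of $f$.

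For $H\in\cH$ define
\[
L_H=\Z^k\cap(V+H),\qquad N_H=\operatorname{span}_\R L_H,\qquad V_H=V\cap N_H .
\]
Total irrationality gives $\dim V_H\le d-1$. We call $H$ {\em critical} if $\dim V_H=d-1$. When the window is moved, the points which cross a facet parallel to $H$ at the same moment lie near a translate of $V_H$. The critical directions are those for which such points can form a wall, like a worm in a Penrose tiling.

Criticality can also be read off from $\Gamma$. For a finitely generated group $G\subseteq U$ let $\exc G$ be its rank minus the dimension of its real span. If $\Z^k\cap V$ has rank $r$, then $\exc\Gamma=d-r$ and $\exc(\Gamma\cap H)=\dim V_H-r$. Thus
\begin{equation}\label{eq.excess}
H\text{ is critical}\quad\Longleftrightarrow\quad\exc(\Gamma\cap H)=\exc\Gamma-1 .
\end{equation}
The rank and span of $\Gamma\cap H$ also appear in the complexity theory of polytopal windows \cite{KW}.

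For a step function $f$ put
\[
J_Hf=\sum_{F\parallel H}a_F1_F .
\]
Here $F$ runs over the facets of the $W_i$ parallel to $H$, and $a_F=\pm a_i$ according as $n_H$ points out of or into $W_i$. Almost everywhere on each hyperplane parallel to $H$, this is the jump of $f$. Let $G_H$ be the closure of $\Gamma\cap H$, with its Haar measure, and define
\begin{equation}\label{eq.invariant}
I_Hf(y)=\sum_{g\in\Gamma/(\Gamma\cap H)}\int_{G_H}J_Hf(y+g+h)\dd h\qquad(y\in U).
\end{equation}
Only finitely many terms are non-zero, and $I_Hf$ is $\Gamma$-invariant. We say that $f$ {\em cancels along $H$} if $I_Hf$ vanishes almost everywhere on each hyperplane parallel to $H$. (If $s=1$ this means everywhere.)

Two cases illustrate the definition. If $\Gamma\cap H$ is dense in $H$, cancellation says that the signed volumes of the facets in each $\Gamma$-orbit of hyperplanes add up to zero. If $\Gamma\cap H$ is trivial, it says that these facets cancel pointwise once they are translated by $\Gamma$ into a common hyperplane.

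A subspace is {\em algebraic} if it is spanned by vectors with algebraic coordinates. Our main result is the following.

\begin{theorem}\label{thm.main}
Suppose that $V$ and the members of $\cH$ are algebraic. Let $W$ and $W'$ be $\cH$-polytopes and let $x\in\R^k$.
\begin{enumerate}[(a)]
\item $Y_{W,x}$ is BD to a lattice if and only if $1_W$ cancels along every critical $H\in\cH$.
\item $Y_{W,x}$ is BD to $Y_{W',x}$ if and only if $|W|=|W'|$ and $1_W-1_{W'}$ cancels along every critical $H\in\cH$.
\end{enumerate}
\end{theorem}

The positions of the facets, and hence the vertices and volumes of the windows, are arbitrary real numbers. When $d=1$ every direction is critical, and for $d=s=1$ part (a) is the Kesten--Oren criterion. For $d\ge2$ the non-critical directions impose no condition at all.

One half of the theorem needs no arithmetic hypothesis.

\begin{theorem}\label{thm.nec}
The `only if' assertions of Theorem \ref{thm.main} hold for every totally irrational $V$ and every $\cH$.
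\end{theorem}

The other half is false for general real data, as we show in Section \ref{sec.cor}. It does hold almost everywhere in every algebraic family, however degenerate. An {\em analytic family} consists of real analytic maps $t\mapsto V_t$ and $t\mapsto H_{1,t},\dots,H_{r,t}$ from a connected open set $\Omega\subseteq\R^n$ to Grassmannians, with each $H_{i,t}$ a hyperplane in $V_t^\perp$.

\begin{theorem}\label{thm.family}
Consider an analytic family for which the parameters $t$ with $V_t,H_{1,t},\dots,H_{r,t}$ all algebraic are dense in $\Omega$. For almost every $t$ such that $V_t$ is totally irrational, the conclusions of Theorem \ref{thm.main} hold for $V_t$ and $\cH=\{H_{1,t},\dots,H_{r,t}\}$, for all $W$, $W'$ and $x$.
\end{theorem}

For aligned boxes and almost every $V$ of dimension $d\ge2$ no facet is critical, so this contains the almost everywhere theorem for boxes in \cite{HKW}.

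Every dense group $\Gamma\subseteq\R^s$ generated by finitely many algebraic vectors comes from an algebraic $V$, namely the space of real linear relations among a $\Z$-basis of $\Gamma$. For the familiar quasicrystals the criterion then takes a simple form.

\begin{corollary}\label{cor.quad}
Let $\Gamma\subseteq\R^s$ be a finitely generated group of algebraic vectors, of rank $2s$, which spans $\R^s$ and is mapped into itself by multiplication by a real quadratic irrational. Let $W$ be a convex polytope with algebraic facet directions. The cut-and-project sets with window $W$ are BD to a lattice if and only if the following holds. Every facet of $W$ whose direction is spanned by vectors of $\Gamma$ has a parallel opposite facet of the same volume, and the hyperplanes of the two facets differ by an element of $\Gamma$.
\end{corollary}

This applies to $\Z[e^{2\pi i/n}]\subseteq\C$ for $n=5,8,12$, and to the icosahedral modules in $\R^3$. For example, in the Ammann--Beenker setup ($n=8$), a triangle with algebraic side directions gives sets BD to a lattice exactly when none of its sides is parallel to a non-zero element of $\Gamma$.

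Question (ii) goes back to Laczkovich's solution of the circle squaring problem \cite{Lac90}, which uses a large number of randomly chosen translations. We can answer it for any prescribed algebraic group.

\begin{corollary}\label{cor.equi}
Let $\Gamma\subseteq\R^s$ be a dense group generated by finitely many algebraic vectors, and let $W,W'$ be polytopes with algebraic facet directions. Then $W$ and $W'$ are $\Gamma$-equidecomposable up to measure zero, with measurable pieces, if and only if $|W|=|W'|$ and $1_W-1_{W'}$ cancels along every $H$ with $\exc(\Gamma\cap H)=\exc\Gamma-1$.
\end{corollary}

As in \cite{HKW}, we combine Laczkovich's discrepancy criterion \cite{Lac92} with Fourier analysis. Schmidt's subspace theorem has been used in a related way by Skriganov \cite{Skri}, for lattice points in algebraic polytopes, and by Borda \cite{Bord}, for linear flows. The difficulty here is that critical facets contribute at exactly the order which Laczkovich's criterion allows, at every scale, so no upper bound for the small divisors can settle the question. We use the parametric subspace theorem to show that all frequencies of this strength lie in one rational subspace for each critical direction. On that subspace, cancellation gains a full power of the scale. The very high frequencies are handled separately, by counting points along walls.

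Section \ref{sec.crit} reduces the problem to a discrepancy estimate, and Section \ref{sec.nec} proves Theorem \ref{thm.nec}. Section \ref{sec.reg} contains the Diophantine input. Theorems \ref{thm.main} and \ref{thm.family} are proved in Section \ref{sec.suff}, and the corollaries in Section \ref{sec.cor}. Implied constants may depend on $V$, $f$, $\eps$ and any fixed test functions, but never on $x$ or on the scale. We write $e(t)=e^{2\pi it}$ and $\widehat g(\eta)=\int g(u)e(-\eta\cdot u)\dd u$.

\section{Critical directions and Laczkovich's criterion}\label{sec.crit}
Fix a step function $f$, and discard any member of $\cH$ which is not parallel to one of its facets. For $H\in\cH$ let $K=K_H\subseteq N_H$ be the smallest rational subspace containing $V_H$, and let $\Lambda=\Z^k\cap K$.

\begin{lemma}\label{lem.structure}
\begin{enumerate}[(a)]
\item Suppose that $y\in U$, that $z,z'\in\Z^k+K$, and that $y+z_U$ and $y+z'_U$ lie in facets of $f$ parallel to $H$. Then $z-z'$ is within distance $O(1)$ of $V_H$.
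\item With a suitable normalization of the Haar measure on $G_H$,
\begin{equation}\label{eq.unfold}
I_Hf(y)=\sum_{\gamma\in\Z^k/\Lambda}\int_{K_U}J_Hf(y+\gamma_U+h)\dd h .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $n_H\cdot(z-z')$ belongs to a fixed finite set, so $z-z'$ belongs to one of finitely many fixed cosets of $L_H+K\subseteq N_H$. Its projection to $U$ is bounded, and the kernel of this projection on $N_H$ is $V_H$.

(b) By Kronecker's theorem the closure of $V_H+L_H$ is $K+L_H$. Dividing by $V_H$ and using $(L_H)_U=\Gamma\cap H$, we find that $G_H=K_U+(L_H)_U$. If $\gamma\in L_H$ and $\gamma_U\in K_U$, then $\gamma\in K+V_H=K$. Hence $G_H/K_U\cong L_H/\Lambda$. Since also $\Gamma/(\Gamma\cap H)\cong\Z^k/L_H$, the formula follows.
\end{proof}

Call $x\in\R^k$ {\em nonsingular} if $x_U+\Gamma$ meets none of the hyperplanes spanned by the facets of $f$. Almost every $x$ is nonsingular. Put
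\[
\nu_x=\sum_{\gamma\in\Z^k}f((\gamma+x)_U)\,\delta_{(\gamma+x)_V},\qquad\rho=\int_Uf .
\]
The total variation of $\nu_x$ on unit balls is uniformly bounded. Choose orthonormal coordinates on $V$, let $X$ range over finite unions of half-open unit grid cubes, and write $|\partial X|$ for surface measure. We say that $f$ has {\em bounded remainder} if
\begin{equation}\label{eq.BR}
\big|\nu_x(X)-\rho|X|\big|\ll|\partial X|
\end{equation}
for all $X$ and all nonsingular $x$.

Fix an even function $\beta\in C_c^\infty(V)$ with $\beta\ge0$ and $\int\beta=1$, supported in the unit ball, and let
\[
\Phi(x)=\sum_{\gamma\in\Z^k}\beta((\gamma+x)_V)f((\gamma+x)_U).
\]
This function is bounded and $\Z^k$-periodic, it is continuous at nonsingular points, and its mean is $\rho$. We have $(\nu_x*\beta)(v)=\Phi(x-v)$. So for each $x$, the bound \eqref{eq.BR} is equivalent to
\begin{equation}\label{eq.BRsmooth}
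\left|\int_X(\Phi(x-v)-\rho)\dd v\right|\ll|\partial X| .
\end{equation}

\begin{lemma}\label{lem.Lacz}
Let $W,W'$ be $\cH$-polytopes and let $x\in\R^k$ be arbitrary. Then $Y_{W,x}$ is BD to a lattice if and only if $1_W$ has bounded remainder. It is BD to $Y_{W',x}$ if and only if $|W|=|W'|$ and $1_W-1_{W'}$ has bounded remainder.
\end{lemma}

\begin{proof}
We first recall Laczkovich's argument \cite{Lac92}. Let $Y,Y'$ be relatively dense multisets in $V$ with boundedly many points in each unit cube. We claim that they are BD if and only if, for some $C$,
\[
|\#(Y\cap X)-\#(Y'\cap X)|\le C|\partial X|\quad\text{for all }X.
\]
Necessity is clear. For sufficiency, note that for large integers $\ell$ every cube of the grid $\ell\Z^d$ contains at least $c\ell^d$ points of each set. Given a finite $S\subseteq Y$, let $X$ be the union of the $\ell$-cubes which meet $S$. At least $|\partial X|/(2d\ell^{d-1})$ further $\ell$-cubes are adjacent to $X$. If $c\ell\ge2dC$, they contain at least $C|\partial X|$ points of $Y'$. Thus at least $\#S$ points of $Y'$ lie within $3\ell\sqrt d$ of $S$. The same holds with $Y$ and $Y'$ interchanged, and Hall's theorem for locally finite graphs gives the bijection.

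Cut-and-project sets and lattices satisfy the hypotheses of this claim. It therefore suffices to show that if \eqref{eq.BRsmooth} holds for one $x$, with some constant $\rho'$ in place of $\rho$, then $\rho'=\rho$ and it holds for every $x$.

A translate of $X$ differs from an integer translate by a set of volume $O(|\partial X|)$. So the bound at $x$ implies the bound, with a uniform constant, on the dense set $x+V+\Z^k$. By continuity it holds at all nonsingular points. Integrating over $\R^k/\Z^k$ with $X$ a large cube gives $\rho'=\rho$.

Finally, approximate an arbitrary $x$ by nonsingular points. In the limit the integral in \eqref{eq.BRsmooth} changes by at most a constant times the number of $\gamma$ with $(\gamma+x)_U$ in a facet and $(\gamma+x)_V$ within distance $1$ of $X$. By Lemma \ref{lem.structure}(a), the points $(\gamma+x)_V$ in question lie within a bounded distance of finitely many affine hyperplanes of $V$. For each hyperplane choose a coordinate direction transverse to it. A column of unit cubes in that direction contains $O(1)$ of the corresponding points, and only $O(|\partial X|)$ columns come within distance $1$ of $X$. The change is therefore $O(|\partial X|)$.
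\end{proof}

For $\psi\in C_c^\infty(V)$ and $R\ge1$ let
\[
S_R(x)=R^{-d}\sum_{\gamma\in\Z^k}\psi\big((\gamma+x)_V/R\big)f((\gamma+x)_U).
\]
The next lemma is an instance of the link between BD equivalence and bounded vector fields (compare \cite{ST}).

\begin{lemma}\label{lem.smooth}
Suppose that there is a $\theta>0$ such that, for each $\psi\in C_c^\infty(V)$,
\begin{equation}\label{eq.goal}
S_R(x)=\rho\int\psi+O(R^{-1-\theta})
\end{equation}
for all $R\ge1$ and all nonsingular $x$. Then $f$ has bounded remainder.
\end{lemma}

\begin{proof}
Write $g_r(v)=r^{-d}g(v/r)$, and let $\Psi(v)=\beta(v)v$, a vector field of mean zero. Then $\partial_r\beta_r=-\operatorname{div}\Psi_r$, so
\[
\nu_x*\beta-\nu_x*\beta_T=\operatorname{div}\int_1^T\nu_x*\Psi_r\dd r .
\]
By \eqref{eq.goal} we have $|\nu_x*\Psi_r|\ll r^{-1-\theta}$, so the vector field on the right is bounded independently of $T$ and $x$. Also $\nu_x*\beta_T\to\rho$ uniformly. Integrating over $X$ and letting $T\to\infty$ gives \eqref{eq.BRsmooth}.
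\end{proof}

\section{Proof of Theorem \ref{thm.nec}}\label{sec.nec}
By Lemma \ref{lem.Lacz}, we must show that a step function $f$ with bounded remainder cancels along each critical $H$. We average over the directions of the wall, which leaves a flow in one dimension. We then use a recurrence argument of Gottschalk--Hedlund type \cite{GH}; for the connection with Kesten's theorem see \cite{KS}.

Let $w\in V$ be a unit vector orthogonal to $V_H$. Give the torus $K/\Lambda$ its Haar probability measure, and for $T>0$ put
\[
D(x,T)=\int_0^T\int_{K/\Lambda}(\Phi(x+tw+z)-\rho)\dd z\dd t .
\]
This is invariant under translation of $x$ by $K+\Z^k$, and
\begin{equation}\label{eq.cocycle}
D(x,T+T')=D(x,T)+D(x+Tw,T').
\end{equation}
Let $Z$ be the set of $x$ such that $x_U+\Gamma$ avoids every facet hyperplane whose direction contains $K_U$. The set $Z$ is invariant under $V+K+\Z^k$. If $x\in Z$ then $x+z$ is nonsingular for almost every $z\in K$. By dominated convergence, $D(\cdot,T)$ is continuous at each point of $Z$.

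The bound \eqref{eq.BRsmooth} extends to rectangular boxes in any orientation with sides at least $1$, by approximating them with unions of unit cubes. Apply it at $x+z$, to the product of an interval of length $T\ge1$ in the direction $w$ and a cube of side $R$ in $V_H$. Average over $z$, divide by $R^{d-1}$, and let $R\to\infty$. Since $V_H\subseteq K$, we obtain $|D(x,T)|\ll1$ for $x\in Z$. For $T<1$ this bound is trivial. Let
\[
M=\sup\{D(x,T):x\in Z,\ T>0\}<\infty .
\]

The flow $x\mapsto x+tw$ on $\R^k/(K+\Z^k)$ is minimal, because $V\subseteq\R w+K$. So every orbit visits every non-empty open $(K+\Z^k)$-invariant set at arbitrarily large positive and negative times.

Fix $\eps>0$. There are $T_1>0$ and a non-empty open $(K+\Z^k)$-invariant set $O$ on which $D(\cdot,T_1)>M-\eps$. By \eqref{eq.cocycle},
\begin{equation}\label{eq.upper}
D(x,T)<\eps\quad\text{whenever }x\in Z\text{ and }x+Tw\in O .
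\end{equation}
We claim also that
\begin{equation}\label{eq.lower}
D(x,T)\ge-2\eps\quad\text{whenever }x\in Z\cap O .
\end{equation}
If this fails for some $x$ and $T$, then $D(\cdot,T)<-2\eps$ on an open invariant set $O'\subseteq O$ containing $x$. Choose times $t_1<t_2<\cdots$ with $t_{j+1}>t_j+T$ and $x+t_jw\in O'$. By \eqref{eq.cocycle} and \eqref{eq.upper}, we have $D(x+t_jw,t_{j+1}-t_j)<-\eps$ for every $j$. This contradicts the boundedness of $D$ on $Z$, and proves \eqref{eq.lower}.

Now take a hyperplane $P\subseteq U$ parallel to $H$. For almost every $y\in P$, the set $y+\Gamma$ avoids all facet hyperplanes not parallel to $H$. Fix such a $y$. For almost every $z\in K$, the set $y+z_U+\Gamma$ then avoids them too. Choose $t_-<0<t_+$, large in absolute value, with $y+t_\pm w\in O$. For all but countably many $\eta>0$, both points $y\pm\eta n_H$ lie in $Z$. If $\eta$ is also small, then \eqref{eq.upper} and \eqref{eq.lower} give
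\[
\big|D(y-\eta n_H+t_-w,\,t_+-t_-)-D(y+\eta n_H+t_-w,\,t_+-t_-)\big|\le4\eps .
\]
Letting $\eta\to0$ and using dominated convergence, we find that
\begin{equation}\label{eq.jump}
\bigg|\int_{K/\Lambda}\sum_{\gamma\in\Z^k}b((\gamma+z)_V)\,J_Hf(y+(\gamma+z)_U)\dd z\bigg|\le4\eps,
\end{equation}
where $b(v)=\int_{t_-}^{t_+}\beta(v+tw)\dd t$.

By Lemma \ref{lem.structure}(a), the number $w\cdot(\gamma+z)$ is bounded over the terms in which $J_Hf$ is non-zero. If $|t_\pm|$ are large enough, we may therefore extend the integral defining $b$ to all of $\R$. After this change, $b$ has integral $1$ over every translate of $V_H$ in $V$. In \eqref{eq.jump}, combine the integral over $K/\Lambda$ with the sum over each coset of $\Lambda$ to get an integral over $K$, and integrate first over $V_H$. By \eqref{eq.unfold} the result is $cI_Hf(y)$, where $c>0$ depends only on $V$ and $H$. Since $\eps$ was arbitrary, $I_Hf(y)=0$. This proves Theorem \ref{thm.nec}.\qed

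\section{Regular bases and the subspace theorem}\label{sec.reg}
We use the parametric form of Schmidt's subspace theorem \cite{Schm,FW}, in the following version due to Breuillard and de Saxc\'e.

\begin{theorem}[{\cite[Theorem 3]{BS}}]\label{thm.BS}
Let $\varphi$ be an analytic map from a connected open subset of $\R^n$ to $\mathrm{GL}_k(\R)$, and suppose that the Zariski closure of its image is defined over $\overline\Q$. A single algebraic matrix is allowed. Let $(a_t)_{t\ge0}$ be a diagonal one-parameter semigroup. Then there are rational subspaces $0=\Delta_0\subsetneq\dots\subsetneq\Delta_h=\R^k$ and real numbers $\lambda_1<\dots<\lambda_h$ with the following properties, for almost every value $A$ of $\varphi$.
\begin{enumerate}[(a)]
\item If $\dim\Delta_{l-1}<j\le\dim\Delta_l$, the $j$th successive minimum of $a_tA\Z^k$ is $\exp(\lambda_lt+o(t))$ as $t\to\infty$.
\item For each $\eps>0$ and all large $t$, every $m\in\Z^k$ with $|a_tAm|\le\exp((\lambda_l-\eps)t)$ lies in $\Delta_{l-1}$.
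\end{enumerate}
\end{theorem}

Given an orthonormal basis $w_1,\dots,w_k$ of $\R^k$ and $c\in\Q^k$, let
\[
\mathcal B(c,R)=\{z\in\R^k:|z\cdot w_i|\le R^{c_i}\text{ for all }i\}.
\]
Call the basis {\em regular} if for each $c\in\Q^k$ there is a rational subspace $\Delta=\Delta(c)$ such that, for every $\eps>0$ and all large $R$,
\begin{enumerate}[(R1)]
\item every integer point of $\mathcal B(c,R)$ lies in $\Delta$, and
\item $\Delta$ is spanned by integer points of $R^\eps\mathcal B(c,R)$.
\end{enumerate}
In the setting of Theorem \ref{thm.BS}, if $\varphi$ takes orthogonal values then the rows of almost every $A$ form a regular basis. To see this, take $a_t=\operatorname{diag}(e^{-c_it})$ and $R=e^t$, and let $\Delta=\Delta_l$ for the largest $l$ with $\lambda_l\le0$ (or $l=0$ if there is none).

\begin{lemma}\label{lem.count}
Let $w_1,\dots,w_k$ be a regular basis.
\begin{enumerate}[(a)]
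\item Let $B$ be a set of indices such that the forms $z\mapsto z\cdot w_i$, $i\in B$, are a basis for the dual of $\Delta(c)$. Then for every $\eps>0$ and $R\ge1$,
\[
\#(\Z^k\cap\mathcal B(c,R))\ll_{c,\eps}R^{\sum_{i\in B}c_i+k\eps}.
\]
\item If $E$ is spanned by some of the $w_i$, then every $m\in\Z^k$ satisfies either $m_E=0$ or $|m_E|\gg|m|^{-k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may suppose that $R$ is large. By (R1) the points lie in the symmetric convex body $\Delta\cap R^\eps\mathcal B(c,R)$, and by (R2) this body contains $\dim\Delta$ independent points of the fixed lattice $\Z^k\cap\Delta$. The number of lattice points in such a body is at most a constant times its volume. We bound the volume using the coordinates indexed by $B$.

(b) Take $c_i=-k-1$ if $w_i\in E$, and $c_i=1$ otherwise. If $\Delta(c)$ were not orthogonal to $E$, we could choose $B$ with $\sum_{i\in B}c_i\le-2$. This contradicts (a), as $\mathcal B(c,R)$ contains $0$. So $\Delta(c)\perp E$. If $|m|$ is large and $|m_E|\le|m|^{-k-1}$, then (R1) with $R=|m|$ gives $m_E=0$.
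\end{proof}

By a {\em flag through $H\in\cH$} we mean a chain
\[
\{0\}=E_0\subseteq E_1\subseteq\dots\subseteq E_{s-1}=H\subseteq E_s=U,\qquad\dim E_j=j,
\]
in which $E_1,\dots,E_{s-1}$ are intersections of members of $\cH$. The directions of any complete chain of faces of a convex $\cH$-polytope form such a flag. An orthonormal basis $v_1,\dots,v_d,u_1,\dots,u_s$ is {\em adapted} to the flag if $u_1,\dots,u_j$ span $E_j$ for each $j$, and $V_H$ is spanned by some of the $v_i$. Then $u_s=\pm n_H$. We say that $(V,\cH)$ is {\em regular} if every flag has a regular adapted basis.

\begin{lemma}\label{lem.regular}
Algebraic pairs $(V,\cH)$ are regular. So is almost every member of a family as in Theorem \ref{thm.family}.
\end{lemma}

\begin{proof}
In the algebraic case $V_H$ and the $E_j$ are algebraic. The Gram--Schmidt process gives an algebraic adapted basis, and Theorem \ref{thm.BS} applies.

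For a family, fix a rational subspace $N$ and index sets $S_1\supseteq\dots\supseteq S_{s-1}$. Outside a closed null set of parameters, the spaces $V_t\cap N$ and $E_{j,t}=\bigcap_{i\in S_j}H_{i,t}$ have their minimal dimensions, and the orthogonal projections onto them are analytic in $t$. We need only consider the case where $\dim E_{j,t}=j$ for these parameters.

Near any such parameter, apply the Gram--Schmidt process to the projections of suitable standard basis vectors. This gives an analytic map $\varphi$ from a ball to $\mathrm O(k)$, whose rows are adapted to $V_t\cap N\subseteq V_t$ and to the $E_{j,t}$. Its value is algebraic at each algebraic member of the family. Algebraic matrices are thus dense in its image, so the Zariski closure of the image is defined over $\overline\Q$. Hence $\varphi(t)$ is regular for almost every $t$ in the ball. Countably many balls and countably many choices of $N$ and the $S_j$ cover all cases, including $N=N_H$.
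\end{proof}

From now on $(V,\cH)$ is regular. By Lemma \ref{lem.count}(b), for every $m\in\Z^k$ and $H\in\cH$,
\begin{equation}\label{eq.Liouville}
\text{each of }|m_V|,\ |m_{V_H}|,\ |m\cdot n_H|\text{ is either $0$ or }\gg|m|^{-k-1}.
\end{equation}
Moreover $m_V\ne0$ when $m\ne0$, by total irrationality.

Call $m\in\Z^k$ {\em resonant} for $H$ if $H$ is critical and $m\perp V_H$. For a flag through $H$ and $Q\ge1$, put
\begin{gather*}
\omega(m)=\prod_{j=1}^s(1+|m_{E_j}|)^{-1},\\
\cM(Q)=\{m\in\Z^k\setminus\{0\}:|m_V|\le Q^{-1},\ |m_U|\le Q^{2k+6}\}.
\end{gather*}
The next lemma is the key estimate. It says that only resonant frequencies can contribute at the order $Q^{-1}$.

\begin{lemma}\label{lem.key}
For every flag through $H$,
\[
\sum_{m\in\cM(Q)}\omega(m)\ll Q^{-1/2}\quad\text{and}\quad\sum_{\substack{m\in\cM(Q)\\ m\text{ not resonant for }H}}\omega(m)\ll Q^{-1-1/(2k+2)} .
\]
\end{lemma}

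\begin{proof}
Fix a regular adapted basis, put $\eps=1/(4k(k+1))$, and suppose that $Q$ is large. For $m\in\cM(Q)$ let $t_j$ be the least positive multiple of $\eps$ with $|m_{E_j}|\le Q^{t_j}$. Then
\[
\omega(m)\le Q^{-\sum t_j+s\eps}.
\]
There are boundedly many possible types $(t_1,\dots,t_s)$, so we may consider a single type which occurs. The vectors of this type lie in $\mathcal B(c,Q)$, where $c=(-1,\dots,-1,t_1,\dots,t_s)$, and hence in $\Delta=\Delta(c)$.

Let $r$ be the dimension of the projection $\Delta_V$. We have $r\ge1$, since $\Delta$ contains a non-zero integer vector. Choose $r$ of the $v_i$ which are independent as forms on $\Delta$. Their common kernel in $\Delta$ is $\Delta\cap U$. Choose $B\subseteq\{1,\dots,s\}$ so that the $u_j$, $j\in B$, give a basis for the dual of $\Delta\cap U$. By Lemma \ref{lem.count}(a), the sum of $\omega(m)$ over this type is
\begin{equation}\label{eq.type}
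\ll Q^{-r-\sum_{j\notin B}t_j+2k\eps}.
\end{equation}
As $2k\eps=1/(2k+2)$, this proves the first estimate. It also proves the second for types with $r\ge2$.

Suppose that $r=1$ and $n_H\notin\Delta$. The common kernel of $u_1,\dots,u_{s-1}$ in $U$ is $\R n_H$, so we can choose $B$ with $s\notin B$. For $m$ of our type, \eqref{eq.Liouville} and $0<|m_V|\le Q^{-1}$ give
\[
Q^{t_s}\ge|m_U|\gg Q^{1/(k+1)}.
\]
So \eqref{eq.type} is $\ll Q^{-1-1/(2k+2)}$.

Suppose finally that $r=1$ and $n_H\in\Delta$. Then $\Delta^\perp$ is a rational subspace of $n_H^\perp=V+H$, so $\Delta^\perp\subseteq N_H$. Since $r=1$, the space $\Delta^\perp\cap V$ has dimension $d-1$. It is contained in $V_H$, and therefore equals $V_H$. Thus $H$ is critical and all vectors of this type are resonant.
\end{proof}

\section{Proofs of Theorems \ref{thm.main} and \ref{thm.family}}\label{sec.suff}
Let $(V,\cH)$ be regular, and let $f$ be a step function which cancels along every critical $H$. We will prove \eqref{eq.goal} with
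\[
\theta=1/(4k+4).
\]
Both theorems then follow from Theorem \ref{thm.nec} and Lemmas \ref{lem.Lacz}, \ref{lem.smooth} and \ref{lem.regular}.

We start with the Fourier transform of $f$. The expansion over chains of faces which underlies the next lemma is standard; see for instance \cite{DLR}.

\begin{lemma}\label{lem.flag}
Let $F\subseteq U$ be a $j$-dimensional convex polytope and $g$ a polynomial. Then for $\eta\in U$,
\[
\left|\int_Fg(u)e(-\eta\cdot u)\dd u\right|\ll_{F,g}\sum\prod_{i=1}^j(1+|\eta_{E_i}|)^{-1}.
\]
The sum is over chains of faces $F_1\subseteq\dots\subseteq F_j=F$ with $\dim F_i=i$, and $E_i$ is the direction space of $F_i$.
\end{lemma}

\begin{proof}
Let $E=E_j$. The bound is trivial if $|\eta_E|\le1$, and in particular if $j=0$. Otherwise the divergence theorem in $F$ expresses the integral as
\[
\frac1{2\pi i|\eta_E|^2}\bigg(\int_F(\eta_E\cdot\nabla g)\,e(-\eta\cdot u)\dd u-\sum_{F'}(\eta_E\cdot n_{F'})\int_{F'}g\,e(-\eta\cdot u)\dd u\bigg),
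\]
where $F'$ runs over the facets of $F$, with outer normals $n_{F'}$. Now use induction on $j+\deg g$.
\end{proof}

\begin{lemma}\label{lem.fourier}
We have $\displaystyle\sum_{m\in\cM(Q)}|\widehat f(m_U)|\ll Q^{-1-2\theta}$.
\end{lemma}

\begin{proof}
We may take $Q$ large, so that $|m_U|\ge1$ on $\cM(Q)$. Put
\[
\sigma_H(m)=\sum_{F\parallel H}a_F\int_Fe(-m\cdot u)\dd u,\qquad\Omega_H(m)=\sum\prod_{j=1}^{s-1}(1+|m_{E_j}|)^{-1},
\]
the last sum being over flags through $H$. The divergence theorem and Lemma \ref{lem.flag} give
\[
|\widehat f(m_U)|\ll\sum_{H\in\cH}\frac{|\sigma_H(m)|}{1+|m_U|}\qquad\text{and}\qquad|\sigma_H(m)|\ll\Omega_H(m).
\]
We will show that, if $m\in\cM(Q)$ is resonant for $H$, then
\begin{equation}\label{eq.gain}
|\sigma_H(m)|\ll|m_V|\,\Omega_H(m).
\end{equation}
By Lemma \ref{lem.key}, the resonant terms then contribute $O(Q^{-3/2})$ and the others contribute $O(Q^{-1-2\theta})$, as required.

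Divide the facets parallel to $H$ into classes, according to the $\Gamma$-orbits of their hyperplanes. Consider one class, and let $y+H$ be one of its hyperplanes. For each $F$ in the class choose $\gamma_F\in\Z^k$ with $F\subseteq y+(\gamma_F)_U+H$, and define
\[
\phi(h)=\sum_Fa_F1_F(y+(\gamma_F)_U+h)\qquad(h\in H).
\]
For $h'\in H$, the integral of $\phi$ over $h'+G_H$ is $I_Hf(y+h')$, which vanishes for almost every $h'$. Consequently
\begin{equation}\label{eq.vanish}
\widehat\phi(\chi)=0\quad\text{for every }\chi\in H\text{ such that }\chi\cdot G_H\subseteq\Z .
\end{equation}
Since $m\cdot\gamma_F\in\Z$, we have $e(-m_U\cdot\gamma_F)=e(m_V\cdot\gamma_F)=1+O(|m_V|)$. By Lemma \ref{lem.flag}, the contribution of the class to $\sigma_H(m)$ is therefore
\[
e(-m\cdot y)\,\widehat\phi(m_H)+O(|m_V|\,\Omega_H(m)).
\]

Fix a linear right inverse $\tau$ of the projection $N_H\to(N_H)_U$. Define $\chi\in H$ by setting $\chi\cdot h=m\cdot\tau(h)$ for $h\in(N_H)_U$, and $\chi\cdot h=m\cdot h$ for $h\in H$ orthogonal to $(N_H)_U$. If $\gamma\in L_H$, then $\gamma-\tau(\gamma_U)$ lies in $V_H$, which is orthogonal to $m$. So $\chi\cdot\gamma_U=m\cdot\gamma\in\Z$, and \eqref{eq.vanish} gives $\widehat\phi(\chi)=0$.

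For $h\in(N_H)_U$ we have $(\chi-m_H)\cdot h=m_V\cdot\tau(h)$, whence $|\chi-m_H|\ll|m_V|\le1$. By Lemma \ref{lem.flag} with linear $g$, the gradient of $\widehat\phi$ is $O(\Omega_H(m))$ on the segment from $m_H$ to $\chi$. Hence $|\widehat\phi(m_H)|\ll|m_V|\,\Omega_H(m)$, and \eqref{eq.gain} follows.
\end{proof}

Next we estimate the change in $S_R$ when $x$ crosses a singular hyperplane. Fix $\psi\in C_c^\infty(V)$.

\begin{lemma}\label{lem.wall}
Let $H\in\cH$, $y\in U$, $v\in V$ and $R\ge1$. If $H$ is critical, assume that $I_Hf(y)=0$. Then, uniformly in $y$ and $v$,
\[
\bigg|\sum_{\gamma\in\Z^k}\psi\big((\gamma_V+v)/R\big)J_Hf(y+\gamma_U)\bigg|\ll R^{d-1-\theta}.
\]
\end{lemma}

\begin{proof}
Translating $y+v$ by an element of $\Z^k$, we may suppose that $y$ lies in a facet parallel to $H$, since otherwise every term is zero. By Lemma \ref{lem.structure}(a), all contributing $\gamma$ then lie within distance $O(1)$ of $V_H$. If $H$ is not critical, there are $O(R^{d-2})$ non-zero terms and we are done.

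Let $H$ be critical. Only boundedly many cosets $\gamma_0+\Lambda$ contribute, either to our sum or to \eqref{eq.unfold}, and they have bounded representatives $\gamma_0$. Let $K''$ be the orthogonal complement of $V_H$ in $K$, and write $z=z'+z''$ for the corresponding decomposition of $z\in K$, with $z'\in V_H$.

Fix $\gamma_0$ and a facet $F$ parallel to $H$. For $\lambda\in\Lambda$, the condition $y+(\gamma_0+\lambda)_U\in F$ says that $\lambda''$ lies in a convex set $C\subseteq K''$, contained in a ball of radius $O(1)$ about $0$. For such $\lambda$ we have $(\gamma_0+\lambda)_V=\lambda'+O(1)$. Up to an error $O(R^{d-2})$, the contribution of $\gamma_0$ and $F$ is thus $a_F$ times
\[
\Sigma=\sum_{\lambda\in\Lambda}g(\lambda'/R)1_C(\lambda''),\qquad\text{where }g(z')=\psi(z'+v/R).
\]
We claim that
\begin{equation}\label{eq.equi}
\Sigma=\frac{R^{d-1}|C|}{\covol\Lambda}\int_{V_H}g+O(R^{d-1-\theta}),
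\end{equation}
where a zero-dimensional space carries counting measure. The function $g$ does not depend on $\gamma_0$ or $F$. By \eqref{eq.unfold}, the main terms therefore add up to a multiple of $I_Hf(y)=0$. So the claim implies the lemma.

The function $g$ has uniformly bounded derivatives and a support of bounded diameter. It is a difference of two non-negative functions of this kind, so in proving \eqref{eq.equi} we may take $g\ge0$. Put $\kappa=R^{-\theta}$. Mollifying the inner and outer parallel bodies of $C$ at scale $\kappa$ gives smooth functions $h_-\le1_C\le h_+$ with
\[
\int(h_+-h_-)\ll\kappa\quad\text{and}\quad|\widehat h_\pm(\mu'')|\ll_A(1+\kappa|\mu''|)^{-A}\quad\text{for every }A.
\]
Replace $1_C$ by $h_\pm$ and apply Poisson summation on $\Lambda$. The zero frequency gives the right-hand side of \eqref{eq.equi}. The other frequencies contribute
\begin{equation}\label{eq.tail}
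\ll_AR^{d-1}\sum_{\mu\in\Lambda^*\setminus\{0\}}(1+R|\mu'|)^{-A}(1+\kappa|\mu''|)^{-A},
\end{equation}
where $\Lambda^*\subseteq K$ is the dual lattice.

A fixed integer multiple of $\Lambda^*$ lies in $\Z^k$. No non-zero $\mu\in\Lambda^*$ is orthogonal to $V_H$, by the minimality of $K$. So \eqref{eq.Liouville} gives $|\mu'|\gg|\mu|^{-k-1}$. If $|\mu|\le\kappa^{-2}$, it follows that $R|\mu'|\gg R^{1/2}$. If $|\mu|>\kappa^{-2}$, then one of $R|\mu'|$ and $\kappa|\mu''|$ is $\gg|\mu|^{1/2}$. For large $A$ the sum in \eqref{eq.tail} is therefore $O(\kappa)$, which proves \eqref{eq.equi}.
\end{proof}

\begin{proof}[Proof of \eqref{eq.goal}]
We may suppose that $R$ is large. Let $x$ be nonsingular, put $\delta=R^{-k-2}$, and choose a non-negative $\varrho\in C_c^\infty(U)$ of integral $1$, supported in the unit ball. Define
\[
\widetilde S_R(x)=\int_US_R(x+\delta u)\varrho(u)\dd u .
\]

We first compare $S_R$ with $\widetilde S_R$. For $u\in U$ with $|u|\le1$, the function $t\mapsto S_R(x+t\delta u)$ is piecewise constant on $[0,1]$. It can change only when $(\gamma+x)_U+t\delta u$ lies in a facet $F$, for some $\gamma$ with $|\gamma+x|\ll R$. Suppose that $\gamma$ and $\gamma'$ both do this for the same facet $F$, parallel to $H$. Then $|n_H\cdot(\gamma-\gamma')|\le2\delta$ and $|\gamma-\gamma'|\ll R$, so $n_H\cdot(\gamma-\gamma')=0$ by \eqref{eq.Liouville}.

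Thus each facet is responsible for at most one crossing. The crossing point $y=x_U+t\delta u$ lies in a hyperplane parallel to $H$, which does not depend on $u$ and does not contain $x_U$. Radial projection from $x_U$ pulls null subsets of this hyperplane back to null sets of $u$. So for almost every $u$, at each crossing the set $y+\Gamma$ avoids the facet hyperplanes not parallel to $H$, and $I_Hf(y)=0$ if $H$ is critical. The jump at such a crossing is $\pm R^{-d}$ times the sum in Lemma \ref{lem.wall}, with $v=x_V$. There are $O(1)$ crossings, so
\begin{equation}\label{eq.mollify}
S_R(x)=\widetilde S_R(x)+O(R^{-1-\theta}).
\end{equation}

By Poisson summation,
\[
\widetilde S_R(x)=\rho\int\psi+\sum_{m\in\Z^k\setminus\{0\}}\widehat\psi(Rm_V)\,\widehat f(m_U)\,\widehat\varrho(-\delta m_U)\,e(m\cdot x).
\]
Take $Q=R^{1-\theta/2}$. If a non-zero $m$ lies outside $\cM(Q)$, then $R|m_V|>R^{\theta/2}$ or $\delta|m_U|>R$. Since $\widehat\psi$ and $\widehat\varrho$ decay rapidly and $\widehat f$ is bounded, these terms contribute $O(R^{-2})$. By Lemma \ref{lem.fourier}, the remaining terms contribute
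\[
O(Q^{-1-2\theta})=O(R^{-1-\theta}).
\]
Together with \eqref{eq.mollify} this proves \eqref{eq.goal}, and with it Theorems \ref{thm.main} and \ref{thm.family}.
\end{proof}

\section{Proofs of the corollaries}\label{sec.cor}
Let $\Gamma\subseteq\R^s$ be dense, with a $\Z$-basis of algebraic vectors $g_1,\dots,g_k$. The kernel $V$ of the map $z\mapsto\sum z_ig_i$ is algebraic and totally irrational. This map identifies $U$ with $\R^s$ and $(\Z^k)_U$ with $\Gamma$, and it preserves algebraicity.

One may realize the point sets using any linear map $p:\R^k\to\R^d$ which is injective on $V$, in place of the orthogonal projection. Up to a bounded displacement this replaces $Y_{W,x}$ by a linear image of itself, so it has no effect on BD equivalence.

\begin{proof}[Proof of Corollary \ref{cor.quad}]
The rational span of $\Gamma$ is an $s$-dimensional vector space over a real quadratic field, and any basis of it is a real basis of $\R^s$. Therefore, if $\Gamma\cap H$ spans a real subspace of dimension $r$, it has rank $2r$ and is dense in that subspace. In the same way $\Gamma$ is dense and $\exc\Gamma=s$.

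By \eqref{eq.excess}, $H$ is critical exactly when $r=s-1$, and in that case $G_H=H$. Cancellation along $H$ then means that the signed facet volumes sum to zero in each $\Gamma$-orbit of hyperplanes. A convex polytope has at most two facets parallel to $H$, and their signs are opposite. The result follows from Theorem \ref{thm.main}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.equi}]
Suppose that $W$ and $W'$ are $\Gamma$-equidecomposable up to a null set. For almost every $x$, the orbit $x_U+\Gamma$ avoids that null set. The finitely many translations used then give a bijection of bounded displacement from $Y_{W,x}$ to $Y_{W',x}$. The stated conditions follow from Theorem \ref{thm.main}(b) and \eqref{eq.excess}.

Conversely, if the conditions hold then $Y_{W,0}$ and $Y_{W',0}$ are BD. Choose the map $p$ above to be injective on $\Z^k$, as a generic choice is. We now apply the main theorem of \cite[\S4]{EGKL}, which rests on the measurable Hall theorem of Cie\'sla and Sabok \cite{CS}. It concerns a lattice with injective physical projection and dense internal projection $\Gamma$. It states that if two bounded Riemann measurable windows of positive measure give BD equivalent sets, then the windows are $\Gamma$-equidecomposable up to measure zero with measurable pieces.
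\end{proof}

We finish by showing that the hypothesis on the facet directions cannot simply be removed, even when the slope is quadratic. The argument is of Baire category type, like the one for slopes in \cite{HKW}.

Take $\Gamma=\Z[e^{2\pi i/8}]$ and a triangle $T\subseteq\C$, and consider the windows $e^{it}T$ for $t\in\R$. As an element of $L^1(\R^k/\Z^k)$, the function $\Phi$ depends continuously on $t$. So for each $C$, the set of $t$ for which \eqref{eq.BRsmooth} holds with constant $C$, for all $X$ and almost every $x$, is closed. By Theorem \ref{thm.nec}, it omits the countable dense set of $t$ for which some side of $e^{it}T$ is parallel to a non-zero element of $\Gamma$. It is therefore nowhere dense.

It follows that for a residual set of $t$, the window $e^{it}T$ has no critical side and yet its cut-and-project sets are not BD to any lattice. If the side directions of $T$ are algebraic, Theorem \ref{thm.family} shows that these exceptional angles form a null set. A criterion valid for all real data would therefore have to involve Diophantine properties of the facet directions.

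\end{document}
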